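\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,latexsym}
\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{utver}[theor]{\hspace{1cm}{\sc Proposition}}
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}
\newtheorem{exa}[theor]{\hspace{1cm}{\sc Example}}
\newcommand{\codim}{\mathop{\rm codim}\nolimits}
\newcommand{\pr}{{\rm pr}}
\newcommand{\id}{{\rm id}}
\newcommand{\cl}[1]{\langle #1\rangle}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\CP{\mathbb C\mathbb P}

\begin{document}

\title{Affine characteristic classes and closures of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schwartz--MacPherson classes of a subvariety of a complex torus stabilize
as the toric compactification becomes richer. This theorem of Esterov defines
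the {\it affine characteristic class} of the subvariety, which is additive,
commutes with direct images, and turns generic intersections into products.

We give a short direct proof of the theorem and of all these properties. For a
smooth subvariety, the classes in all compactifications are images of one
logarithmic Chern class under the closures of one graph, and these closures
stabilize by a dimension count. The argument extends to all spherical
homogeneous spaces, a case that Esterov left open.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Affine characteristic classes}

A subvariety of the torus $T=(\C\setminus0)^n$ has a characteristic class in
every toric compactification of $T$. To use these classes in enumerative
geometry on $T$ itself, one needs them to be independent of the
compactification, once it is rich enough.

By a {\it compactification} we mean a smooth projective toric variety
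$X\supset T$. We call $X'$ {\it richer} than $X$ if the identity of $T$ extends
to a morphism $\pi:X'\to X$. Any finitely many complete toric varieties admit a
common richer compactification. We use integer coefficients and identify the
homology and the cohomology of smooth complete varieties. Since
$\pi_*\pi^*=\id$, the rings $H^\bullet(X)$ embed in their direct limit $C$, the
{\it affine cohomology} of $T$. This limit is also known as the ring of
conditions \cite{DP} and as the ring of tropical fans \cite{FS}. The
fundamental class of a subvariety in $C$ is the class of its closure in any
sufficiently rich $X$.

MacPherson's theorem \cite{M} assigns a homology class $c_X(\varphi)$ to every
constructible function $\varphi$ on a complete variety $X$. The class is
additive in $\varphi$, equals $c(TX)$ if $X$ is smooth and $\varphi=1$, and
commutes with direct images. Here a constructible set $V$ is identified with
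its characteristic function, and its direct image is
$(p_*V)(y)=e\bigl(V\cap p^{-1}(y)\bigr)$, where $e$ is the Euler
characteristic. The class $c_X(V)$ equals $[\overline V]$ plus terms of smaller
dimension, and has degree $e(V)$. We extend functions from $T$ to $X$ by zero.
Thus we always have $\pi_*c_{X'}(V)=c_X(V)$, but the equality
$c_{X'}(V)=\pi^*c_X(V)$ may fail.

\begin{exa}\label{exa1}
The class of the curve $V=\{y=x^2\}$ in $\CP^2$ is twice the class of a line,
and has square 4. If the fan of $X$ contains the rays through $\pm(1,2)$, then
$\overline V$ is a fiber of $y/x^2:X\to\CP^1$, and $c_X(V)$ has square 0. Only
the second answer reflects the fact that $V$ is disjoint from its generic
translate.
\end{exa}

The following result is the basis of Esterov's paper \cite{E1} (Theorems 1.7
and 2.3 of the arXiv version), where it is applied to affine Pl\"ucker formulas.

\begin{theor}[Esterov]\label{main}
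For every constructible function $\varphi$ on $T$, there is a unique class
$\cl\varphi\in C$ that equals $c_X(\varphi)$ for all smooth complete toric
varieties $X$ richer than some compactification $X_0$. We have $\cl T=1$, and
the following holds for constructible sets $U$ and $V$.

{\rm(1)} If $\codim V=k$, then the codimension $i$ component $\cl V_i$ is zero
for $i<k$, the fundamental class of $V$ for $i=k$, and $e(V)$ for $i=n$.

{\rm(2)} $\cl{U\cap gV}=\cl U\cl V$ for generic $g$, that is, for all $g$ in a
non-empty Zariski open subset of $T$.

{\rm(3)} $\cl{U\times V}=\cl U\times\cl V$, where $U$ and $V$ may lie in
different tori.

{\rm(4)} The map $\varphi\mapsto\cl\varphi$ is additive.

{\rm(5)} $p_*\cl V=\cl{p_*V}$ for every morphism of tori $p:T\to T'$. On affine
cohomology, $p_*$ denotes the adjoint of $p^*$ under the intersection pairing.

{\rm(6)} If $X$ is a smooth complete toric variety and
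$\cl\varphi\in H^\bullet(X)$, then $\cl\varphi=c_X(\varphi)$.
\end{theor}

We prove it in Section \ref{Storic}, along the following lines. By additivity,
it is enough to consider a smooth locally closed $U\subset T$. Complete $U$ to a
smooth variety $Y$ with a normal crossing boundary $D$, and let
$\Gamma_X\subset Y\times X$ be the closure of the graph of the inclusion
$U\to T$. For {\it every} $X$, the correspondence $\Gamma_X$ sends
$c\bigl(TY(-\log D)\bigr)$ to $c_X(U)$. So we only need $[\Gamma_X]$ to
stabilize, and it does as soon as $\Gamma_X$ meets the orbits of $X$ in the
expected dimension. This is easy to arrange, because near $D$ the inclusion is
a monomial map up to invertible factors.

In Section \ref{Sspher}, which is not needed for Theorem \ref{main}, we extend
the argument to spherical homogeneous spaces. This answers the question raised
in \cite[Remarks 1.11 and 2.4]{E1}.

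\subsection{Relation to earlier work}

The proof in \cite[Sections 2.4--2.6]{E1} extracts $\cl V$ from the tropical
fan of a logarithmic conormal variety. It needs a polynomiality theorem for
mixed volumes of Cayley polytopes, a study of base points at infinity, Morse
theory, and an induction over Euler characteristics of generic complete
intersections. A separate argument then identifies the result with the
Schwartz--MacPherson class. None of these steps appears below. Apart from basic
toric geometry and intersection theory, we use only MacPherson's theorem, on
which the statement itself depends, and resolution of singularities \cite{Hi}.
The price is that our $X_0$ is described in terms of a resolution, so the
original construction remains better suited to computing $\cl V$ from equations.

We know of no other complete proof of Theorem \ref{main}. The closest arguments
treat {\it sch\"on} varieties, whose closures in suitable compactifications are
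transversal to the orbits. Huh \cite{Hu} computes their Schwartz--MacPherson
classes by means of logarithmic forms, and Gross \cite{Gr} proves stabilization
and multiplicativity for a $K$-theoretic analogue. For arbitrary varieties,
Maxim, Rodriguez, Wang and Wu \cite{MRWW} express Schwartz--MacPherson classes
through logarithmic characteristic cycles by microlocal methods. The
Gauss--Bonnet formula of \cite{E2} is deduced from Theorem \ref{main}.

Our ingredients have well known sources, although we prove them in the form
that we need. Lemma \ref{llog} is due to Aluffi \cite{A1} and Goresky--Pardon
\cite{GP}, and Aluffi \cite{A2} uses it to treat all completions at once, in an
inverse limit. Lemma \ref{lblow} is monomial principalization, as in
\cite{DP} and \cite{Go}. Proposition \ref{pgood} is a version for graphs of the
good compactification theorem \cite{DP,Te}. Its cones are those of geometric
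tropicalization \cite{HKT}, and its proof uses the toric criterion of
equidimensionality, cf.\ \cite{AK}. What we add is the passage to the graph,
which combines these ingredients without any sch\"onness assumption.

\section{Existence of characteristic classes}\label{Storic}

Section \ref{Slog} expresses Schwartz--MacPherson classes in terms of graphs,
and Section \ref{Sgood} shows that the graphs stabilize. Theorem \ref{main} is
deduced in Sections \ref{Sfunct} and \ref{Smult}.

\subsection{Logarithmic Chern classes}\label{Slog}

Let $U$ be a smooth quasi-projective variety of pure dimension $d$. A {\bf
completion} of $U$ is a smooth projective variety $Y$ that contains $U$ as the
complement of a simple normal crossing divisor $D=\bigcup_iD_i$, with
irreducible components $D_i$. By \cite{Hi}, a completion exists, and can be
chosen so that a given morphism from $U$ to a projective variety extends to it.
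Put $D_I=\bigcap_{i\in I}D_i$ and
$$\lambda_Y=c\bigl(TY(-\log D)\bigr)=\frac{c(TY)}{\prod_i(1+[D_i])}.$$
The two expressions agree because the quotient of $TY$ by $TY(-\log D)$ is
$\bigoplus_i\mathcal O_{D_i}(D_i)$. A smooth closed subvariety $Z\subset Y$,
transversal to all $D_I$, is a completion of $Z\cap U$. If $N$ is its normal
bundle, then the second expression gives
$$\lambda_Z=\lambda_Y|_Z\,/\,c(N).\eqno{\rm(A)}$$

\begin{lemma}\label{llog}
We have $c_Y(U)=\lambda_Y$. Hence $c_X(f_*U)=f_*\lambda_Y$ for every morphism
$f:Y\to X$ to a complete variety.
\end{lemma}
{\sc Proof.} By inclusion--exclusion and adjunction,
$$c_Y(U)=\sum_I(-1)^{|I|}c_Y(D_I)
=c(TY)\sum_I\prod_{i\in I}\frac{-[D_i]}{1+[D_i]}=\lambda_Y.\quad\Box$$

\begin{lemma}\label{lblow}
Let $A_1,\ldots,A_s$ be divisors supported on $D$. There is a completion $Y'$
of $U$ with a morphism $\rho:Y'\to Y$, identical on $U$, such that
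$\lambda_{Y'}=\rho^*\lambda_Y$ and the positive and negative parts of each
$\rho^*A_l$ are disjoint.
\end{lemma}
{\sc Proof.} Blowing up a component of $D_i\cap D_j$ gives another completion.
In a chart $z_j=z_iz_j'$ we have $dz_j/z_j=dz_i/z_i+dz_j'/z_j'$, so a basis of
logarithmic forms pulls back to a basis, and $\lambda$ pulls back to $\lambda$.
We construct $\rho$ as a composition of such blow-ups. Disjointness survives
pull-backs, so it suffices to treat one divisor $\sum a_iD_i$.

Call a component of $D_i\cap D_j$ bad, of weight $a_i-a_j$, if $a_i>0>a_j$.
Blow up a bad component of maximal weight. It disappears, and all new bad
components lie on the exceptional divisor, whose coefficient $a=a_i+a_j$
satisfies $a_j<a<a_i$. If the exceptional divisor meets the strict transform of
$D_k$ and $a>0>a_k$, then $D_k$ meets $D_i$, in bad components of weight
$a_i-a_k>a-a_k$. The case $a_k>0>a$ is symmetric. So all new weights are smaller
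than the maximal one, and the process terminates. $\quad\Box$
\vspace{1ex}

Now let $f:U\to T$ be a morphism. For a compactification $X$, denote by
$\Gamma_X$ the closure of the graph of $f$ in $Y\times X$.

\begin{utver}\label{pgraph}
For every compactification $X$, we have
$$c_X(f_*U)=\pr_{X*}\bigl(\pr_Y^*\lambda_Y\cdot[\Gamma_X]\bigr).$$
\end{utver}
{\sc Proof.} Embed $X$ in a projective space by characters of $T$, and let
$h_0,\ldots,h_s$ be their pull-backs to $U$. Apply Lemma \ref{lblow} to the
divisors of all the ratios $h_i/h_j$. At every point of $Y'$, one of $h_i/h_j$
and $h_j/h_i$ is regular for each $i$ and $j$, so some $h_i$ divides all the
others. Thus $f$ extends to $f':Y'\to X$, and
$c_X(f_*U)=f'_*\rho^*\lambda_Y$ by Lemma \ref{llog}. Since $(\rho,f')$ maps $Y'$
birationally onto $\Gamma_X$, the projection formula finishes the proof.
$\quad\Box$

\subsection{Good compactifications}\label{Sgood}

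\begin{defin}
A compactification $X$ is {\bf good} for $(Y,f)$ if every orbit $O\subset X$
satisfies
$$\dim\bigl(\Gamma_X\cap(Y\times O)\bigr)\leqslant d-\codim O.$$
\end{defin}

\begin{utver}\label{pstab}
If $X$ is good for $(Y,f)$ and $\pi:X'\to X$ is a richer compactification, then
$X'$ is good as well, and $c_{X'}(f_*U)=\pi^*c_X(f_*U)$.
\end{utver}
{\sc Proof.} Let $P\supset\Gamma_{X'}$ be the preimage of $\Gamma_X$ under
$\id\times\pi$. Every orbit $O'\subset X'$ maps onto an orbit $O\subset X$ with
fibers of dimension $\dim O'-\dim O$. Hence
$$\dim\bigl(P\cap(Y\times O')\bigr)\leqslant d-\codim O+\dim O'-\dim O
=d-\codim O'.$$
So $X'$ is good, and the part of $P$ outside $Y\times T$ has dimension less than
$d$. The class $(\id\times\pi)^*[\Gamma_X]$ is represented by a $d$-cycle
supported on $P$. This cycle coincides with $\Gamma_{X'}$ over $Y\times T$,
where $\id\times\pi$ is an isomorphism, and therefore everywhere. It remains to
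apply Proposition \ref{pgraph}, because integration along $Y$ commutes with
$\pi^*$. $\quad\Box$
\vspace{1ex}

Let $v_i\in\Z^n$ be the vector of the orders of the coordinates of $f$ along
$D_i$. For every $I$ with $D_I\ne\varnothing$, let $\sigma_I\subset\R^n$ be the
cone generated by $v_i,\ i\in I$. In Example \ref{exa1} we have $Y=\CP^1$ and
$v_i=\pm(1,2)$.

\begin{utver}\label{pgood}
If every $\sigma_I$ is a union of cones of the fan $\Sigma$ of $X$, then $X$ is
good for $(Y,f)$. In particular, good compactifications exist.
\end{utver}
{\sc Proof.} The question is local on $Y$. In a small polydisc $B$ around a
point of $Y$, with $D=\{z_1\cdots z_k=0\}$, we have $f=u\cdot\mu$, where
$u:B\to T$ is holomorphic and $\mu(z)=z_1^{v_1}\cdots z_k^{v_k}$. The
automorphism $(z,x)\mapsto(z,u(z)^{-1}x)$ of $B\times X$ preserves every
$B\times O$. So we may replace $f$ by $\mu$, and then drop the variables
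$z_{k+1},\ldots,z_d$, on which $\mu$ does not depend.

Let $v:\R^k\to\R^n$ send the standard basis to $v_1,\ldots,v_k$. The cones
$F\cap v^{-1}(\sigma)$, where $F$ is a face of $\R^k_{\geqslant0}$ and
$\sigma\in\Sigma$, form a fan that subdivides $\R^k_{\geqslant0}$. Its toric
variety $W$ is proper over $\C^k$, and $\mu$ extends to $W\to X$. Hence the
closure of the graph of $\mu$ is the image of $W$ in $\C^k\times X$. It remains
to show that $\dim\tau\geqslant\dim\sigma$ whenever the $\tau$-orbit of $W$ maps
to the $\sigma$-orbit of $X$.

In this situation $\sigma$ is the smallest cone of $\Sigma$ containing
$v(\tau)$, so $\tau=F\cap v^{-1}(\sigma)$ for some $F$, and $v(F)$ meets the
relative interior of $\sigma$. But $v(F)$ is one of the cones $\sigma_I$, so it
is a union of cones of $\Sigma$ and contains all of $\sigma$. Thus
$v(\tau)=v(F)\cap\sigma=\sigma$, which gives the inequality.

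To find such a $\Sigma$, write every $\sigma_I$ as an intersection of rational
half-spaces, and take a smooth projective refinement of the subdivision of
$\R^n$ by their boundary hyperplanes. $\quad\Box$

\subsection{The limit and its functorial properties}\label{Sfunct}

{\sc Proof of Theorem \ref{main}, except for (2).} Write $\varphi$ as an integer
combination of smooth irreducible locally closed subvarieties of $T$. Choose a
completion of each, with $f$ the inclusion. By Propositions \ref{pgood} and
\ref{pstab}, some $X_0$ is good for all of them, and the element
$\cl\varphi=c_{X_0}(\varphi)$ of $C$ equals $c_X(\varphi)$ for every richer
compactification $X$. This determines $\cl\varphi$ uniquely.

If $X$ is smooth and complete and $\cl\varphi=\alpha\in H^\bullet(X)$, then
$\pi^*\alpha=c_{X'}(\varphi)$ for a sufficiently rich $\pi:X'\to X$. Applying
$\pi_*$ gives (6). In particular, $\cl\varphi=c_X(\varphi)$ also holds for
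non-projective $X$ richer than $X_0$.

Properties (1) and (4) are inherited from $c_X$. Every compactification $X$ is a
completion of $T$, and the forms $dx_i/x_i$ trivialize its logarithmic cotangent
bundle, so $\cl T=\lambda_X=1$.

In (3) we may assume $U$ and $V$ smooth and irreducible. The product of their
completions is a completion, with $\lambda_{Y\times Y'}=\lambda_Y\times
\lambda_{Y'}$ and $\Gamma_{X\times X'}=\Gamma_X\times\Gamma_{X'}$. So the product
of good compactifications is good, and (3) follows from Proposition \ref{pgraph}.

For (5), take a class $\beta$ in the affine cohomology of $T'$. Choose
$X'\supset T'$ whose cohomology contains $\beta$ and $\cl{p_*V}$. Then choose
$X\supset T$ whose cohomology contains $\cl V$ and such that $p$ extends to
$X\to X'$. By (6) and MacPherson's theorem,
$$\int_{X'}\cl{p_*V}\,\beta=\int_{X'}p_*c_X(V)\,\beta
=\int_X\cl V\,p^*\beta.\quad\Box$$

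\begin{exa}
Let the closure $Y$ of a closed subvariety $V\subset T$ in $X$ be smooth and
transversal to the orbits. Then $Y$ is a completion, $X$ is good, and $\cl V$ is
the direct image of $\lambda_Y$. By adjunction, $\lambda_Y$ restricts to
$\lambda_{Y\cap\overline O}$ for every orbit $O$, so
$\int_X\cl V[\overline O]=e(Y\cap O)$. This recovers the formula for the
tropical characteristic classes of sch\"on varieties from
\cite[Section 2.3]{E1}.
\end{exa}

\subsection{Generic intersections}\label{Smult}

Compactify $T\times T$ to $\widetilde X=\CP^n\times\CP^n$ in the coordinates
$(x,\,x/y)$. The closure of $\{x=gy\}$ is then $\Delta_g=\CP^n\times\{g\}$. It
has a trivial normal bundle, and the Bertini--Sard theorem gives the following.

\begin{itemize}
\item[(B)] For every morphism $F:S\to\widetilde X$ and generic $g$, we have
$\dim F^{-1}(\Delta_g)\leqslant\dim S-n$, and $F$ is transversal to $\Delta_g$
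if $S$ is smooth.
\end{itemize}

{\sc Proof of (2).} By additivity, we may assume $U$ and $V$ smooth and
irreducible. Put $d=\dim U+\dim V$ and $f(u,v)=u$. Let $Y$ be any completion of
$U\times V$ on which the inclusion into $\widetilde X$ extends to a morphism,
and let $Y_g\subset Y$ be the preimage of $\Delta_g$. Apply (B) to $Y$ and to
all $D_I$. For generic $g$, we find that $Y_g$ is a completion of the
$(d-n)$-dimensional variety $\{u=gv\}$, which $f$ identifies with $U\cap gV$.
By (A),
$$\lambda_{Y_g}=\lambda_Y|_{Y_g}.\eqno{\rm(C)}$$

We first find one compactification that serves all generic $g$. Let $X$ be good
for $(Y,f)$, with $\cl U,\cl V\in H^\bullet(X)$. By (B), applied to the sets
$\Gamma_X\cap(Y\times O)$,
$$\dim\bigl(\Gamma_X\cap(Y_g\times O)\bigr)\leqslant d-n-\codim O$$
for generic $g$. So $X$ is good for $(Y_g,f)$, and $\cl{U\cap gV}=c_X(U\cap gV)$.

To compute this class, choose a compactification $\widehat X$ of $T\times T$
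richer than both $\widetilde X$ and $X\times X$, with the projection
$q:\widehat X\to X\times X$. By (B), applied to $\widehat X$ and its boundary,
the preimage $\widehat\Delta_g\subset\widehat X$ of a generic $\Delta_g$ is the
closure of $\{x=gy\}$, with multiplicity one. So $q_*[\widehat\Delta_g]$ is the
class of the graph of $g:X\to X$. As the group is connected, this is the class
$\delta$ of the diagonal.

Keeping $X$, we now choose $Y$ anew, so that the inclusion extends to
$F:Y\to\widehat X$. By (3) and (6), we have
$F_*\lambda_Y=c_{\widehat X}(U\times V)=q^*(\cl U\times\cl V)$. Therefore, for
generic $g$, Lemma \ref{llog}, (C) and the projection formula give
$$c_X(U\cap gV)=\pr_{1*}q_*F_*\bigl(\lambda_Y\cdot F^*[\widehat\Delta_g]\bigr)
=\pr_{1*}\bigl((\cl U\times\cl V)\cdot\delta\bigr)=\cl U\cl V.$$
This completes the proof of Theorem \ref{main}. $\quad\Box$

\section{Spherical homogeneous spaces}\label{Sspher}

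Section \ref{Sstat} states the spherical version of Theorem \ref{main}. Section
\ref{Sthree} replaces the three steps of the proof that were specific to the
torus.

\subsection{The statement}\label{Sstat}

Let $M$ be an $n$-dimensional spherical homogeneous space of a connected
reductive group $G$, and let $C$ be the direct limit of the cohomology rings of
its smooth complete equivariant embeddings. A {\it compactification} now means a
smooth projective equivariant embedding with a simple normal crossing boundary,
whose logarithmic tangent bundle is generated by the vector fields of the action.
We use two standard facts. Every complete equivariant embedding is dominated by
a compactification, namely by a smooth projective toroidal one
(\cite{BB}, \cite[\S\S29--30]{Ti}). The orbits of a compactification are the
strata of its boundary together with $M$, so they are finite in number
(\cite[\S2.1]{Br}).

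\begin{theor}\label{thspher}
Theorem \ref{main} holds for spherical homogeneous spaces, their equivariant
embeddings and their equivariant morphisms, with two changes. The class $\cl M$
equals $\lambda_X$ for every compactification $X$, and property {\rm(2)} becomes
$\cl{U\cap gV}=\cl U\cl V/\cl M$ for generic $g\in G$.
\end{theor}

The class $\cl M$ and generic complete intersections were studied by Kiritchenko
\cite{Ki}. For complete $M$, the formula in (2) is due to Sch\"urmann \cite{S}.

\subsection{The proof}\label{Sthree}

Fix a compactification $X_1$. We use only compactifications $X$ richer than
$X_1$, and only completions $Y$ on which $f:U\to M$ extends to a morphism
$Y\to X_1$.

\begin{lemma}\label{ls1}
Proposition \ref{pgraph} holds for $M$.
\end{lemma}
{\sc Proof.} We only have to extend $f$ to $Y'\to X$, with $Y'$ given by Lemma
\ref{lblow}. As $X_1$ is smooth, $\pi:X\to X_1$ has an effective exceptional
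divisor $E$ with $-E$ relatively ample, and $\pi$ is the blow-up of the ideal
$J=\pi_*\mathcal O(-mE)$ for a suitable $m$. This ideal is $G$-invariant, since
$E$ lies in the boundary, so all logarithmic vector fields preserve it. In local
coordinates $(z,w)$ with boundary $\prod z_i=0$, it is thus preserved by
$z_i\partial/\partial z_i$ and $\partial/\partial w_j$, and hence is generated by
monomials in $z$.

So there are finitely many boundary divisors $A_l$ on $X_1$ such that $J$ is
locally generated by the equations of some of them. Apply Lemma \ref{lblow} to
all $f^*(A_l-A_{l'})$. Then $J\mathcal O_{Y'}$ is invertible, so $Y'\to X_1$
lifts to $X$. $\quad\Box$
\vspace{1ex}

The next proof adapts the Hilbert scheme argument of \cite{DP,Te} to graphs; see
also \cite{TV}.

\begin{lemma}\label{ls2}
Every pair $(Y,f)$ has a good compactification.
\end{lemma}
{\sc Proof.} Let $\overline G$ be a projective closure of $G$ to which the left
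action extends. The closure of $\{(g,u,gf(u))\}$ in
$\overline G\times Y\times M$ is invariant under $h(g,y,x)=(hg,y,hx)$. By generic
flatness and homogeneity, it is flat over $M$, with fibers of dimension
$\dim G+d-n$. So it defines an equivariant morphism from $M$ to a projective
Hilbert scheme of $\overline G\times Y$.

Choose $X$ to which this morphism extends, by dominating the closure of its
graph. We obtain a closed flat family in $\overline G\times Y\times X$ over $X$.
It contains $(g,y,gx)$ for all $g\in G$ and $(y,x)\in\Gamma_X$. Over an orbit
$O$, this gives
$$\dim G+\dim\bigl(\Gamma_X\cap(Y\times O)\bigr)
\leqslant\dim O+\dim G+d-n.\quad\Box$$

\begin{lemma}\label{ls3}
There is a compactification $\widetilde X$ of $M\times M$, richer than
$X_1\times X_1$, in which the closures $\Delta_g$ of the sets $\{x=gy\}$ are
smooth, satisfy {\rm(B)}, and have normal bundles with the Chern class
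$\pr_1^*\lambda_{X_1}$.
\end{lemma}
{\sc Proof.} For each boundary component $B_i$ of $X_1$ in turn, blow up the
preimage of $B_i\times B_i$. As in Lemma \ref{lblow}, the logarithmic tangent
bundle pulls back, so the result $\widetilde X$ is a compactification. In the
local coordinates $z_i,\ t_i=z_i'/z_i,\ w,\ w'$, the closure $\Delta$ of the
diagonal is given by $t_i=1,\ w'=w$. So it is isomorphic to $X_1$ and
transversal to the orbits. By (A), its normal bundle has the Chern class
$\lambda_{X_1}^2/\lambda_{X_1}=\lambda_{X_1}$. As $G$ is connected, the same
holds for $\Delta_g=(g,1)\Delta$.

Since $\Delta$ is transversal to the orbits and invariant under the diagonal
subgroup, the map $G\times\Delta\to\widetilde X$, $(g,x)\mapsto(g,1)x$, is a
submersion. Hence $S\times_{\widetilde X}(G\times\Delta)$ is smooth over $S$, of
relative dimension $\dim G-n$. The Bertini--Sard theorem for its projection to
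$G$ gives (B). $\quad\Box$
\vspace{1ex}

{\sc Proof of Theorem \ref{thspher}.} Given Lemmas \ref{ls1} and \ref{ls2}, the
proofs of Proposition \ref{pstab}, of the existence of the limit, and of (1) and
(3)--(6) apply without change. For $U=M$ and $Y=X_1$, the graph is the diagonal,
so $X_1$ is good and $\cl M=\lambda_{X_1}$; recall that $X_1$ was arbitrary.

For (2), repeat Section \ref{Smult} with the family $\Delta_g$ of Lemma
\ref{ls3}. By (A), equality (C) becomes
$\lambda_{Y_g}=(\lambda_Y/f^*\cl M)|_{Y_g}$. By the projection formula, the last
display of that section is then divided by $\cl M$. $\quad\Box$

\begin{thebibliography}{MRWW}
\small

\bibitem[AK]{AK} D. Abramovich, K. Karu, Weak semistable reduction in
characteristic 0, Invent. Math. 139 (2000), 241--273.

\bibitem[A1]{A1} P. Aluffi, Differential forms with logarithmic poles and
Chern--Schwartz--MacPherson classes of singular varieties, C. R. Acad. Sci.
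Paris S\'er. I 329 (1999), 619--624.

\bibitem[A2]{A2} P. Aluffi, Limits of Chow groups, and a new construction of
Chern--Schwartz--MacPherson classes, Pure Appl. Math. Q. 2 (2006), 915--941.

\bibitem[BB]{BB} F. Bien, M. Brion, Automorphisms and local rigidity of regular
varieties, Compositio Math. 104 (1996), 1--26.

\bibitem[Br]{Br} M. Brion, Log homogeneous varieties, arXiv:math/0609669.

\bibitem[DP]{DP} C. De Concini, C. Procesi, Complete symmetric varieties II.
Intersection theory, Adv. Stud. Pure Math. 6 (1985), 481--513.

\bibitem[E1]{E1} A. Esterov, Characteristic classes of affine varieties and
Pl\"ucker formulas for affine morphisms, J. Eur. Math. Soc. 20 (2018), 15--59;
arXiv:1305.3234.

\bibitem[E2]{E2} A. Esterov, Gauss--Bonnet for CSM classes of very affine
manifolds, and tropical isotopies, arXiv:2408.06270.

\bibitem[FS]{FS} W. Fulton, B. Sturmfels, Intersection theory on toric
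varieties, Topology 36 (1997), 335--353.

\bibitem[GP]{GP} M. Goresky, W. Pardon, Chern classes of automorphic vector
bundles, Invent. Math. 147 (2002), 561--612.

\bibitem[Go]{Go} R. Goward, A simple algorithm for principalization of monomial
ideals, Trans. Amer. Math. Soc. 357 (2005), 4805--4812.

\bibitem[Gr]{Gr} A. Gross, Refined tropicalizations for sch\"on subvarieties of
tori, arXiv:1705.05719.

\bibitem[HKT]{HKT} P. Hacking, S. Keel, J. Tevelev, Stable pair, tropical, and
log canonical compactifications of moduli spaces of del Pezzo surfaces, Invent.
Math. 178 (2009), 173--227.

\bibitem[Hi]{Hi} H. Hironaka, Resolution of singularities of an algebraic
variety over a field of characteristic zero I, II, Ann. of Math. 79 (1964),
109--326.

\bibitem[Hu]{Hu} J. Huh, The maximum likelihood degree of a very affine variety,
Compos. Math. 149 (2013), 1245--1266.

\bibitem[Ki]{Ki} V. Kiritchenko, Chern classes of reductive groups and an
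adjunction formula, Ann. Inst. Fourier 56 (2006), 1225--1256.

\bibitem[M]{M} R. MacPherson, Chern classes for singular algebraic varieties,
Ann. of Math. 100 (1974), 423--432.

\bibitem[MRWW]{MRWW} L. Maxim, J. I. Rodriguez, B. Wang, L. Wu, Logarithmic
cotangent bundles, Chern--Mather classes, and the Huh--Sturmfels involution
conjecture, arXiv:2202.00554.

\bibitem[S]{S} J. Sch\"urmann, Chern classes and transversality for singular
spaces, in: Singularities in Geometry, Topology, Foliations and Dynamics,
Birkh\"auser, 2017, 207--231.

\bibitem[Te]{Te} J. Tevelev, Compactifications of subvarieties of tori, Amer. J.
Math. 129 (2007), 1087--1104.

\bibitem[TV]{TV} J. Tevelev, T. Vogiannou, Spherical tropicalization,
arXiv:1511.02203.

\bibitem[Ti]{Ti} D. Timashev, Homogeneous Spaces and Equivariant Embeddings,
Springer, 2011.

\end{thebibliography}

\end{document}
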